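\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Dol}{\mathcal{M}_{Dol}}
\newcommand{\dR}{\mathcal{M}_{dR}}
\newcommand{\bDol}{\mathbb{M}_{Dol}}
\newcommand{\bdR}{\mathbb{M}_{dR}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lie}{Lie}
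\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{A short proof of the semistable Non Abelian Hodge theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrero and Zhang proved that Chen and Zhu's correspondence between $G$-Higgs bundles and flat $G$-connections on a curve in characteristic $p$ respects semistability, provided that one twists only by very good splittings. We give a short proof of their theorem, for both moduli stacks and moduli spaces. For stacks, our proof does not need their assumption that $p$ is at least the Coxeter number.
\end{abstract}

\section{Introduction}

In characteristic $p$, the passage from Higgs bundles to flat connections depends on an auxiliary choice, and only some choices respect semistability. Let $C$ be a smooth projective connected curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p$, with Frobenius twist $C'$. Let $G$ be a reductive group whose Weyl group $W$ has order prime to $p$. The Non Abelian Hodge Theorem of Chen and Zhu \cite{CZ} is an isomorphism
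\[\cH\times^{\cP}\Dol(C')\xrightarrow{\sim}\dR(C).\]
Here $\cP$ is the Picard stack acting on the Hitchin fibers, and the $\cP$-torsor $\cH$ parametrizes the choices, which are called splittings.

For $GL_n$, de Cataldo, Groechenig and Zhang \cite{dCGZ} found an open substack $\cH^o\subset\cH$ of \emph{very good} splittings which do respect semistability. Herrero and Zhang \cite{HZ} defined $\cH^o$ for every $G$ and proved the theorem below, in which $\cP^o$ is the neutral component of $\cP$ and $h(G)$ is the Coxeter number. Our purpose is to give a simpler proof.

\begin{introthm}[= Proposition \ref{prop:torsor} and Theorem \ref{thm:main}]\label{thm:intro}
The stack $\cH^o$ is a $\cP^o$-torsor, and for each $d\in\pi_1(G)$ the Chen--Zhu isomorphism induces
\[\cH^o\times^{\cP^o}\Dol^{ss}(C',d)\xrightarrow{\sim}\dR^{ss}(C,pd).\]
If $p>2h(G)-2$, these four stacks have quasi-projective adequate moduli spaces, and the same isomorphism holds for the moduli spaces.
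\end{introthm}

The statement for stacks is proved in \cite[Thm.~3.8]{HZ} under the further assumption $p\geq h(G)$. Dropping it adds, for example, $Sp_{2n}$ with $n<p<2n$ and $E_8$ with $11\leq p\leq 29$. Logarithmic and parabolic variants have since been studied in \cite{dCZ,Shen}, and the moduli space of $\cP^o$ is also treated in \cite{dCFHM}. The argument of \cite{HZ} is the only earlier proof of Theorem \ref{thm:intro} for general $G$ that we know of. It has four steps, and we shorten or replace each one.

\begin{enumerate}
\item \emph{Very good splittings exist.} In \cite{HZ}, one is built over the origin of the Hitchin base from a $W_2(k)$-lift of $C$ and a principal $SL_2$. It is then spread out using sheaves of connected components and the $\mathbb{G}_m$-action. We observe instead that the $p$-curvatures of the relevant abelian connections form an open subgroup of a vector space, so that every value occurs.

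\item \emph{Any two differ by a point of $\cP^o$.} This amounts to the injectivity of Frobenius pullback on $\pi_0(\cP)$. In \cite{HZ}, it rests on an analysis of the torsion in $\pi_0(\cP)$ and on a Frobenius norm built from cameral data. We show directly that $p$ and $|W|$ both kill the kernel. Our Frobenius norm is just the $p$-th power map.

\item \emph{Semistability is preserved.} In place of $\Theta$-semistability and weights of determinant line bundles, we use the definition. The parabolic reductions on the two sides are in bijection, and their degrees are multiplied by $p$.

\item \emph{The moduli spaces of $\cP^o$ and $\cH^o$ are quasi-projective.} Here \cite{HZ} uses local reductivity, the Hilbert--Mumford criterion, openness of stability, and a proof that the Kostant section is stable which treats type $D_{2n}$ separately. We use two degree computations with the Borel reduction of the Kostant section, both uniform in $G$.
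\end{enumerate}

We keep several ideas of \cite{HZ}: the division into these steps, the use of norms along Frobenius and along the cameral cover, the deformation of a torsor to the trivial one to compute a discrete invariant, and the embedding of $\cP^o$ through the Kostant section. The fact that the regular centralizer preserves compatible reductions is known for Borel subgroups \cite[\S2.4]{Ngo}, \cite{Yun}, and we use the same density argument. The computations in step 4 adapt the standard arguments showing that opers are irreducible \cite[\S3.1]{BD} and have maximal Harder--Narasimhan type \cite{JP}.

We use no result of \cite{HZ}. Apart from general facts on groups and stacks, our inputs are the basic properties of the regular centralizer, the work of Chen and Zhu, and the existence of the Dolbeault and de Rham moduli spaces. They are stated in \S\ref{sec:review} and Theorem \ref{thm:moduli}, and \cite{HZ} starts from the same sources.

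\subsection{Notation}
The ground field $k$ is algebraically closed, $G$ is connected reductive, and $p\nmid|W|$ throughout. In particular, $p$ is odd unless $G$ is a torus. Choose a maximal torus and a Borel subgroup $T\subset B$. Let $B^-$ be the opposite Borel subgroup, $\Delta\subset\Phi$ the simple roots and the roots, and $Z_G$ the scheme-theoretic center. Gothic letters denote Lie algebras, and $\chi:\fg\to\fc=\ft/W$ is the Chevalley map. If $R$ is a principal bundle and $V$ is a representation or a character of its structure group, then $R(V)$ is the associated vector bundle.

We write $Fr:C\to C'$ for the relative Frobenius and its base changes, $\nabla^{can}$ for the canonical connection on a Frobenius pullback, and $\omega$ for $\omega_{C'}$. Test schemes $S$ are Noetherian. Our constructions commute with extension of the ground field, so in proofs we take geometric points to be $k$-points.

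The degree of a $G$-bundle $E$ is the class in $\pi_1(G)=X_*(T)/\mathbb{Z}\Phi^\vee$ of the cocharacter $\lambda\mapsto\deg E_B(\lambda)$, for any $B$-reduction $E_B$. It labels the connected components of $\Bun_G$ \cite[Thm.~5.8]{Hof}.

\section{The torsor of very good splittings}
The results that we quote are collected in \S\ref{sec:review}. We compare component groups in \S\ref{sec:components}, and prove in \S\ref{sec:torsor} that $\cH^o$ is a $\cP^o$-torsor.

\subsection{Review of regular centralizers and the Chen--Zhu isomorphism}\label{sec:review}

\noindent\underline{\textit{Higgs bundles and centralizers.}}
An $L$-twisted Higgs bundle on a curve is a $G$-bundle $E$ with a section $\phi$ of $\ad(E)\otimes L$. Let $\Dol=\Dol(C')$ be the stack of $\omega$-twisted Higgs bundles on $C'$. It maps to the Hitchin base $A$, the space of sections of the twist $\fc_\omega\to C'$.

The regular centralizer is a smooth commutative affine group scheme $J$ over $\fc$. There is a $G\times\mathbb{G}_m$-equivariant homomorphism $a$ from $\chi^*J$ to the centralizer group scheme over $\fg$, which is an isomorphism over the regular locus \cite[Lem.~2.1.1]{Ngo}. Thus each $b\in A(S)$ gives a group scheme $J_b$ on $C'_S$, which acts through $a$ on every Higgs bundle $(E,\phi)$ over $b$. A $J_b$-torsor $F$ then yields a twisted Higgs bundle $F\cdot(E,\phi)$, with underlying bundle $F\times^{J_b}E$. In the same way, $J_b^p:=Fr^*J_b$ acts on the $Fr^*\omega$-twisted Higgs bundles on $C_S$ lying over $Fr^*b$.

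Let $\cP$ and $\cQ$ be the Picard stacks over $A$ of $J_b$-torsors and of $J_b^p$-torsors. They are smooth over $A$ \cite[Prop.~4.3.5]{Ngo}, so the neutral components of their fibers form open substacks $\cP^o$ and $\cQ^o$ \cite[Prop.~2.2.1]{Rom}.

\medskip
\noindent\underline{\textit{Cameral curves.}}
For $b\in A(S)$, let $\pi:\wt{C}_b\to C'_S$ be the pullback of the finite flat map $\ft_\omega\to\fc_\omega$. The Weil restriction $\pi_*T$ is a smooth group scheme with connected fibers, on which $W$ acts diagonally.

\begin{prop}[{\cite{DG}, \cite[2.4.5--2.4.7]{Ngo}}]\label{prop:cameral}
The group scheme $J_b$ is an open subgroup of $(\pi_*T)^W$. It consists of the $W$-equivariant maps $t$ to $T$ such that $\alpha(t(x))\neq-1$ for every root $\alpha$ and every geometric point $x$ fixed by $s_\alpha$.
\end{prop}

\noindent\underline{\textit{The Kostant section.}}
Let $f=\sum_{\alpha\in\Delta}f_\alpha$ with $0\neq f_\alpha\in\fg_{-\alpha}$. All elements of $f+\fb$ are regular, and the Kostant slice lies in $f+\fb$; see \cite[\S3]{Riche} for our range of characteristics. Fix a square root of $\omega$. The slice defines a section $\kappa:A\to\Dol$. The bundle underlying $\kappa(b)$ is induced from the $T$-bundle $(2\rho^\vee)(\omega^{1/2})$, so it has degree $0$. In local frames of $\omega^{1/2}$, the Higgs field takes values in $f+\fb$. The map $F\mapsto F\cdot\kappa(b)$ identifies $\cP$ with the open substack of $\Dol$ where the Higgs field is everywhere regular \cite[\S2.2 and \S4.3]{Ngo}.

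\medskip
\noindent\underline{\textit{Abelian connections.}}
Being a Frobenius pullback, $J_b^p$ carries a connection. So there is a Picard stack $\cL$ over $A$ of $J_b^p$-torsors with connection, and it is algebraic. The $p$-curvature of such an object descends to $C'$. At a geometric point $b$, this defines a homomorphism to a vector group
\[\psi:\cL_b\to H^0(C',\Lie J_b\otimes\omega).\]

\begin{prop}[{\cite[Prop.~A.7 and Lem.~3.7]{CZ}}]\label{prop:abelian}\leavevmode
\begin{enumerate}
\item For $b\in A(S)$, the following sequence of \'etale sheaves on $C'_S$ is exact:
\[1\to J_b\to Fr_*J_b^p\xrightarrow{\dlog}Fr_*(\Lie J_b^p\otimes\omega_C)\to\Lie J_b\otimes\omega\to0.\]
The last map sends $\theta$ to the $p$-curvature of $\nabla^{can}+\theta$.
\item The homomorphism $\psi$ is smooth.
\end{enumerate}
\end{prop}

Part (2) is a formal consequence of (1). By (1), the torsors with a connection of prescribed $p$-curvature form a $J_b$-gerbe on $C'_S$. For $S$ affine, the obstruction to extending an object across a square-zero thickening of $S$ therefore lies in $H^2$ of a coherent sheaf on $C'_S$, and this group is zero.

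\medskip
\noindent\underline{\textit{The correspondence.}}
There is a tautological section $\tau(b)$ of $\Lie J_b\otimes\omega$, with $da(\tau(b))=\phi$ for every $(E,\phi)$ over $b$ \cite[Lem.~2.2]{CZ}. The stack of splittings $\cH\subset\cL$ is defined by $\psi=\tau(b)$. A point $F$ of $\cP$ acts on $\cH$ by tensoring with $(Fr^*F,\nabla^{can})$. Let $\dR=\dR(C)$ be the stack of flat $G$-connections on $C$. It maps to $A$ through the invariants of the $p$-curvature $\Psi$.

\begin{thm}[{\cite[Thms.~3.8 and 3.12]{CZ}}]\label{thm:CZ}
The stack $\cH$ is a $\cP$-torsor, and in particular is smooth over $A$. For $s=(F,\nabla_F)$ in $\cH_b$ and $(E,\phi)$ over $b$, set
\[\fC_s(E,\phi)=(V,\nabla):=\bigl(F\times^{J_b^p}Fr^*E,\ \nabla_F\otimes\nabla^{can}\bigr).\]
This defines an isomorphism of $A$-stacks $\fC:\cH\times^{\cP}\Dol\xrightarrow{\sim}\dR$.
\end{thm}

We will use the local form of this definition. An \'etale local section of $F$ identifies $\nabla_F$ with $\nabla^{can}+\theta$, for some section $\theta$ of $\Lie J_b^p\otimes\omega_C$. It also identifies $V$ with $Fr^*E$, and then
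\begin{equation}\label{eq:local}
\nabla=\nabla^{can}+da(\theta),\qquad \Psi(\nabla)=da(Fr^*\tau(b))=Fr^*\phi.
\end{equation}
In particular, $(V,\Psi(\nabla))=F\cdot Fr^*(E,\phi)$.

\subsection{Frobenius pullback on connected components}\label{sec:components}

\begin{prop}\label{prop:injective}
For every geometric point $b$ of $A$, the homomorphism $Fr^*:\pi_0(\cP_b)\to\pi_0(\cQ_b)$ is injective.
\end{prop}
\begin{proof}
Let $F$ be a $J_b$-torsor with $Fr^*F\in\cQ_b^o$. Since $p\nmid|W|$, it is enough to show that $F^{\otimes p}$ and $F^{\otimes|W|}$ lie in $\cP_b^o$. Pushforward of \'etale sheaves along a finite map is exact. Hence $\cQ_b$ and $\Bun_T(\wt{C}_b)$ are the stacks of torsors on $C'$ under $Fr_*J_b^p$ and $\pi_*T$, respectively.

The target of $\dlog$ is killed by $p$. By Proposition \ref{prop:abelian}(1), the $p$-th power map is therefore a homomorphism $Fr_*J_b^p\to J_b$. The induced homomorphism $\cQ_b\to\cP_b$ takes $Fr^*F$ to $F^{\otimes p}$, so $F^{\otimes p}\in\cP_b^o$.

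The norm $t\mapsto\prod_{w\in W}w(t)$ maps $\pi_*T$ to $(\pi_*T)^W$. Since $\pi_*T$ has connected fibers, it lands in the open subgroup $J_b$. Let $F_T$ be the $T$-bundle on $\wt{C}_b$ induced by $F$. The norm gives a homomorphism $\Bun_T(\wt{C}_b)\to\cP_b$ taking $F_T$ to $F^{\otimes|W|}$, so it remains to see that $F_T$ lies in the neutral component. On any proper curve, a $T$-bundle lies in the neutral component exactly when its associated line bundles have degree zero on every irreducible component \cite[\S9.2, Cor.~13]{BLR}. This condition can be checked after a finite surjective pullback. It holds on $\wt{C}_b\times_{C'}C$, where the pullback of $F_T$ is induced by $Fr^*F\in\cQ_b^o$.
\end{proof}

\subsection{Very good splittings form a torsor}\label{sec:torsor}

\begin{defn}[\cite{dCGZ,HZ}]
A splitting $(F,\nabla_F)$ is very good if $F$ lies in $\cQ^o$. The very good splittings form an open substack $\cH^o\subset\cH$.
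\end{defn}

\begin{prop}\label{prop:torsor}
The stack $\cH^o$ is smooth and surjective over $A$, and it is a $\cP^o$-torsor.
\end{prop}
\begin{proof}
Let $b$ be a geometric point of $A$. The preimage of $\cQ_b^o$ in $\cL_b$ is an open Picard substack. Its image under the smooth homomorphism $\psi$ is an open subgroup of the connected group $H^0(C',\Lie J_b\otimes\omega)$, hence is the whole group. In particular it contains $\tau(b)$, so $\cH^o_b$ is nonempty. The smooth morphism $\cH^o\to A$ is thus surjective, and has sections \'etale locally.

Let $s\in\cH^o(S)$ and $F\in\cP(S)$ lie over the same point of $A(S)$. Then $F\cdot s$ is very good if and only if $Fr^*F\in\cQ^o(S)$. By Proposition \ref{prop:injective} at the geometric points of $S$, this holds if and only if $F\in\cP^o(S)$. So the isomorphism $\cP_S\xrightarrow{\sim}\cH_S$ given by $s$ restricts to $\cP^o_S\xrightarrow{\sim}\cH^o_S$.
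\end{proof}

\section{The semistable correspondence}
We match the parabolic reductions on the two sides in \S\ref{sec:reductions}. The moduli spaces of $\cP^o$ and $\cH^o$ are the subject of \S\ref{sec:moduli}, and \S\ref{sec:main} completes the proof of Theorem \ref{thm:intro}.

\subsection{Parabolic reductions and stability}\label{sec:reductions}

Let $P\subset G$ be a parabolic subgroup and $R$ a $P$-reduction of a $G$-bundle. We say that $R$ is \emph{compatible} with an $L$-twisted Higgs field if the field is a section of $\ad(R)\otimes L$. It is compatible with a connection if the connection is induced from one on $R$. We call a character of $P$ \emph{dominant} if its restriction to a Borel subgroup of $P$ is a dominant weight in the rational span of the roots.

\begin{defn}
A Higgs bundle or a connection over an algebraically closed field is semistable if $\deg R(\lambda)\leq0$ for all compatible parabolic reductions $R$ and all nontrivial dominant characters $\lambda$. It is stable if these inequalities are strict.
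\end{defn}

We write $\Dol^{ss}(C',d)$ and $\dR^{ss}(C,d)$ for the substacks of families whose geometric fibers are semistable of degree $d$.

\begin{lemma}\label{lem:twist}
Let $b$ be a geometric point of $A$, let $(E,\phi)$ be a Higgs bundle over $b$, and let $F\in\cP^o_b$. Let $P\subseteq G$ be a parabolic subgroup.
\begin{enumerate}
\item The action of $J_b$ on $E$ preserves every compatible $P$-reduction $R$.
\item The map $R\mapsto F\cdot R:=F\times^{J_b}R$ is a bijection from the compatible $P$-reductions of $(E,\phi)$ to those of $F\cdot(E,\phi)$.
\item The bundles $R$ and $F\cdot R$ lie in the same connected component of $\Bun_P$.
\end{enumerate}
The same statements hold on $C$, for Higgs bundles over $Fr^*b$ and $F\in\cQ_b^o$.
\end{lemma}
\begin{proof}
For (1), it suffices to show that $a:\chi^*J|_{\fp}\to G$ factors through $P$. This is true over a dense open subset of $\fp$, because the centralizer of a general element of $\fp$ is a maximal torus of $P$. Since $\chi^*J|_{\fp}$ is smooth over $\fp$, the preimage of this open subset is schematically dense. As $P$ is closed in $G$, the claim follows.

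By (1), $F\cdot R$ is defined. It is compatible because compatibility is a local condition, and twisting by $F^{-1}$ gives the inverse map. This proves (2). For (3), note that $F\mapsto F\cdot R$ is a morphism from the connected stack $\cP_b^o$ to $\Bun_P$, taking the trivial torsor to $R$. The proof on $C$ is identical.
\end{proof}

By (3), we have $\deg(F\cdot R)(\lambda)=\deg R(\lambda)$ for every character $\lambda$ of $P$. Taking $P=G$ shows that twisting also preserves the degree in $\pi_1(G)$. Hence $\cP^o$ acts on $\Dol^{ss}(C',d)$.

\begin{prop}\label{prop:bijection}
Let $b$ be a geometric point of $A$, let $s=(F,\nabla_F)\in\cH^o_b$, and let $(V,\nabla)=\fC_s(E,\phi)$. For each parabolic subgroup $P$, the map $R\mapsto F\cdot Fr^*R$ is a bijection from the compatible $P$-reductions of $(E,\phi)$ to those of $(V,\nabla)$. For every character $\lambda$ of $P$,
\[\deg(F\cdot Fr^*R)(\lambda)=p\deg R(\lambda),\]
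and $\deg V=p\deg E$ in $\pi_1(G)$. In particular, $(V,\nabla)$ is (semi)stable if and only if $(E,\phi)$ is.
\end{prop}
\begin{proof}
A reduction compatible with $\nabla$ is also compatible with $\Psi(\nabla)$, since $p$-curvature commutes with extension of the structure group. By \eqref{eq:local} and Lemma \ref{lem:twist}(2), each reduction of $V$ compatible with $\Psi(\nabla)$ is $F\cdot R_1$ for a unique reduction $R_1$ of $Fr^*E$ compatible with $Fr^*\phi$.

A local section of $F$ identifies $F\cdot R_1$ with $R_1$, and $\nabla$ with $\nabla^{can}+da(\theta)$. By Lemma \ref{lem:twist}(1), $da(\theta)$ is a section of $\ad(R_1)\otimes\omega_C$. So $F\cdot R_1$ is compatible with $\nabla$ if and only if $R_1$ is compatible with $\nabla^{can}$. By Cartier descent, this means that $R_1=Fr^*R$ for a unique reduction $R$ of $E$. Since $Fr$ is faithfully flat, $Fr^*R$ is compatible with $Fr^*\phi$ if and only if $R$ is compatible with $\phi$. This gives the bijection.

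Frobenius pullback multiplies all degrees by $p$, and twisting by $F\in\cQ_b^o$ leaves them unchanged by Lemma \ref{lem:twist}(3).
\end{proof}

\subsection{Moduli spaces}\label{sec:moduli}

The bound $p>2h(G)-2$ enters only through the following existence theorem.

\begin{thm}[{\cite[Thm.~1(a)]{HZmod}}]\label{thm:moduli}
If $p>2h(G)-2$, then $\Dol^{ss}(C',d)$ and $\dR^{ss}(C,d)$ are open in $\Dol$ and $\dR$. They have quasi-projective adequate moduli spaces $\bDol(C',d)$ and $\bdR(C,d)$.
\end{thm}

We use three general properties of an adequate moduli space morphism. It is closed, and sends disjoint closed sets to disjoint sets \cite[Thm.~5.3.1]{Alp}. Its formation commutes with flat base change \cite[Prop.~5.2.9(1)]{Alp}. It is initial among morphisms to algebraic spaces \cite[Thm.~3.12]{AHR}.

The next lemma is also proved in \cite[Prop.~4.17]{dCFHM}.

\begin{lemma}\label{lem:center}
For every $b\in A(S)$, we have $H^0(C'_S,J_b)=Z_G(S)$.
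\end{lemma}
\begin{proof}
The $k[\fc]$-module $k[\ft]$ has a basis consisting of $1$ and homogeneous elements of degrees $m_i>0$. Thus $\pi_*\cO_{\wt{C}_b}\cong\cO\oplus\bigoplus_i\omega^{-m_i}$, and every function on $\wt{C}_b$ comes from $S$. So the global sections of $(\pi_*T)^W$ are the elements $t\in T(S)^W$. For each root $\alpha$, invariance under $s_\alpha$ gives $\alpha(t)^2=1$.

On each geometric fiber of $\wt{C}_b\to S$, the section $d\alpha$ of the ample line bundle $\pi^*\omega$ has a zero, and this point is fixed by $s_\alpha$. By Proposition \ref{prop:cameral}, $t$ is a section of $J_b$ if and only if no $\alpha(t)$ takes the value $-1$ on $S$. This says that $\alpha(t)=1$ for all $\alpha$, that is, $t\in Z_G(S)$.
\end{proof}

\begin{prop}\label{prop:spaces}
The stacks $\cP^o$ and $\cH^o$ are $Z_G$-gerbes over good moduli spaces $\bP^o$ and $\bH^o$. The first is a smooth commutative group space over $A$ with geometrically connected fibers, and the second is an \'etale locally trivial $\bP^o$-torsor. If $p>2h(G)-2$, they are open subschemes of $\bDol(C',0)$ and $\bdR(C,0)$ respectively, and so are quasi-projective.
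\end{prop}
\begin{proof}
By Lemma \ref{lem:center}, the inertia of $\cP^o$ is the flat group $Z_G$. Hence $\cP^o$ is a $Z_G$-gerbe over its sheaf of isomorphism classes $\bP^o$, which is an algebraic space \cite[Tag 06QJ]{Stacks}. It is a good moduli space because $Z_G$ is diagonalizable. It inherits the group law, smoothness and connected fibers from $\cP^o$. The corresponding claims for $\cH^o$ follow from Proposition \ref{prop:torsor}.

Now let $p>2h(G)-2$. By Propositions \ref{prop:stable} and \ref{prop:closed}, $\kappa$ lands in $\Dol^{ss}(C',0)$, and $\kappa(b)$ is a closed point of this stack for every $b\in A(k)$. The points of $\cP^o_b(k)$ act by automorphisms on its closed fiber over $b$. Therefore
\[\cP^o\to\Dol^{ss}(C',0),\qquad F\mapsto F\cdot\kappa(b),\]
is an open immersion that takes $k$-points to closed points. The same is true of
\[\cH^o\to\dR^{ss}(C,0),\qquad s\mapsto\fC_s(\kappa(b)).\]
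Indeed, by Propositions \ref{prop:torsor} and \ref{prop:bijection}, a very good splitting identifies $\cP^o\to\Dol^{ss}$ with $\cH^o\to\dR^{ss}$, and such splittings exist over an \'etale cover of $A$ and over each $k$-point.

Let $\mathcal{U}\subset\mathcal{X}$ be either of these open immersions, $\mathcal{Z}$ the closed complement, and $q:\mathcal{X}\to X$ the adequate moduli space. A $k$-point of $\mathcal{U}$ is closed and disjoint from $\mathcal{Z}$, so it maps into the open set $U=X\setminus q(\mathcal{Z})$. Hence $\mathcal{U}=q^{-1}(U)$, and $U$ is the moduli space of $\mathcal{U}$.
\end{proof}

\subsection{The semistable Non Abelian Hodge theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\in\pi_1(G)$.
\begin{enumerate}
\item The isomorphism $\fC$ restricts to an isomorphism of $A$-stacks
\[\cH^o\times^{\cP^o}\Dol^{ss}(C',d)\xrightarrow{\sim}\dR^{ss}(C,pd).\]
The same holds for the stable loci, and without fixing the degree.
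\item If $p>2h(G)-2$, it induces an isomorphism of $A$-schemes
\[\bH^o\times^{\bP^o}\bDol(C',d)\xrightarrow{\sim}\bdR(C,pd),\]
and all four moduli spaces are quasi-projective.
\end{enumerate}
\end{thm}
\begin{proof}
We first note that multiplication by $p$ is injective on $\pi_1(G)$. A torsion class is represented by a cocharacter $\mu$ in the rational span of the coroots, so $\sum_{w\in W}w\mu=0$. As $W$ acts trivially on $\pi_1(G)$, the class is killed by $|W|$, which is prime to $p$.

By Proposition \ref{prop:torsor}, $\cH^o$ has a section $s$ over an \'etale cover $A_1\to A$. Over $A_1$, this section identifies the morphism $\cH^o\times^{\cP^o}\Dol\to\dR$ with $\fC_s$, which is an isomorphism by Theorem \ref{thm:CZ}. By Proposition \ref{prop:bijection}, a geometric point is (semi)stable if and only if its image is. By the same proposition and the first paragraph, it has degree $d$ if and only if its image has degree $pd$. This proves (1).

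For (2), quasi-projectivity is given by Theorem \ref{thm:moduli} and Proposition \ref{prop:spaces}. Write $\mathcal{M}\to\mathbb{M}$ for $\Dol^{ss}(C',d)\to\bDol(C',d)$. The composite
\[\cP^o\times_A\mathcal{M}\to\bP^o\times_A\mathcal{M}\to\bP^o\times_A\mathbb{M}\]
is an adequate moduli space, since it is a $Z_G$-gerbe followed by a flat base change of $\mathcal{M}\to\mathbb{M}$. The same holds with any number of factors $\cP^o$ or $\cH^o$. By the universal property, the action of $\cP^o$ descends to an action of $\bP^o$ on $\mathbb{M}$, and $\fC$ descends to a $\bP^o$-invariant morphism $\bH^o\times_A\mathbb{M}\to\bdR(C,pd)$. We obtain a morphism $\bH^o\times^{\bP^o}\mathbb{M}\to\bdR(C,pd)$. Over $A_1$, it is the map of moduli spaces induced by the isomorphism $\fC_s$, so it is an isomorphism.
\end{proof}

\appendix
\section{The Kostant section is stable and closed}

Consider the $B$-submodule $\fg_{\geq-1}=\fb\oplus\bigoplus_{\alpha\in\Delta}\fg_{-\alpha}$ of $\fg$. Its quotient by $\fb$ is the direct sum of the characters $-\alpha$. Let $\mathbf{O}\subset\fg_{\geq-1}$ be the $B$-stable open subset where all the components in the $\fg_{-\alpha}$ are nonzero. Its elements are $T$-conjugate to elements of $f+\fb$, so they are regular.

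Let $(E,\phi)$ be a geometric point of $\Dol$. Call a $B$-reduction $E_B$ \emph{transverse} if $\phi$ is a section of $E_B(\fg_{\geq-1})\otimes\omega$. In that case $\phi$ has components
\[\phi_\alpha\in H^0(C',E_B(-\alpha)\otimes\omega),\qquad\alpha\in\Delta.\]
If these vanish nowhere, that is, if $\phi$ takes values in $\mathbf{O}$, we call $E_B$ an \emph{oper reduction}. By construction, $\kappa(b)$ has one. An oper reduction satisfies $\deg E_B(\alpha)=2g-2>0$ for all $\alpha\in\Delta$. A dominant character is a nonnegative rational combination of simple roots, so for an oper reduction
\begin{equation}\label{eq:positive}
\deg E_B(\lambda)>0\quad\text{for every nontrivial dominant character $\lambda$ of $B$.}
\end{equation}

\begin{prop}\label{prop:stable}
For every geometric point $b$ of $A$, the Higgs bundle $\kappa(b)$ is stable.
\end{prop}
\begin{proof}
Let $E_B$ be the oper reduction and $R$ a compatible $P$-reduction. After conjugating, we may assume that $P\supset B^-$.

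We claim that if $\Ad(\gamma)\fp$ meets $\mathbf{O}$, then $\gamma\in BP$. Since $\mathbf{O}$ is $B$-stable, the Bruhat decomposition reduces us to the case where $\gamma$ normalizes $T$. Then $\Ad(\gamma)\fp$ is $T$-stable and meets $\mathbf{O}$, so it contains $\fg_{-\alpha}$ for every $\alpha\in\Delta$. Thus $\gamma P\gamma^{-1}$ contains $B^-$, which forces $\gamma\in P$.

Apply the claim to the value of the Higgs field at each point of $C'$. It shows that the section of $E_B\times^BG/P$ defining $R$ stays in the open orbit $BP/P\cong B/(B\cap P)$. So $E_B$ and $R$ have a common reduction to $B\cap P$, a group whose characters are determined by their restrictions to $T$. Hence $R(\lambda)\cong E_B(\lambda|_T)$ for every character $\lambda$ of $P$. If $\lambda$ is nontrivial and dominant for $P\supset B^-$, then $-\lambda|_T$ is nontrivial and dominant for $B$. By \eqref{eq:positive}, $\deg R(\lambda)<0$.
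\end{proof}

\begin{prop}\label{prop:closed}
Let $b\in A(k)$. Every semistable $k$-point $(E,\phi)$ in the closure of $\kappa(b)$ is isomorphic to $\kappa(b)$.
\end{prop}
\begin{proof}
Choose a discrete valuation ring $D$, with residue field $k$ and fraction field $K$, and a Higgs bundle $(\mathcal{E},\varphi)$ on $C'_D$ with generic fiber $\kappa(b)_K$ and special fiber $(E,\phi)$. Let $R$ be the oper reduction of the generic fiber. Since $G/B$ is proper, $R$ extends over the generic point of the special fiber. The resulting generic reduction of $E$ extends in turn to a $B$-reduction $E_B$ on all of $C'$. Transversality is a closed condition, so $E_B$ is transverse. Moreover,
\begin{equation}\label{eq:semicont}
\deg E_B(\lambda)\geq\deg R(\lambda)\quad\text{for every dominant character $\lambda$ of $B$.}
\end{equation}
To see this, take a representation $V$ of $G$ with a $B$-stable line of weight $\lambda$. Extend $R(\lambda)\subset\mathcal{E}(V)_K$ to a subsheaf of $\mathcal{E}(V)$ with $D$-flat quotient. Its special fiber is a subsheaf of $E(V)$ of degree $\deg R(\lambda)$, whose saturation is $E_B(\lambda)$.

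Suppose that $\phi_\alpha=0$ for some $\alpha\in\Delta$. Let $P\supset B$ be the maximal parabolic subgroup whose Levi factor has simple roots $\Delta\setminus\{\alpha\}$. Then the $P$-reduction induced by $E_B$ is compatible with $\phi$. By \eqref{eq:positive} and \eqref{eq:semicont}, it has positive degree on the dominant character $\det\fp$, contradicting semistability.

So each $\phi_\alpha$ is nonzero, with a divisor of zeros of degree
\[n_\alpha=2g-2-\deg E_B(\alpha)=\deg R(\alpha)-\deg E_B(\alpha)\geq0.\]
Write the sum of the positive roots as $2\rho=\sum_{\alpha\in\Delta}c_\alpha\alpha$, with all $c_\alpha>0$. For $\lambda=2\rho$, the inequality \eqref{eq:semicont} reads $\sum c_\alpha n_\alpha\leq0$. Thus every $n_\alpha$ is zero, $E_B$ is an oper reduction, and $\phi$ is everywhere regular.

It follows that $(E,\phi)$ and $\kappa(b)$ both lie in the regular locus $\cP_b$ of the Hitchin fiber, so their automorphism groups are isomorphic. A specialization between non-isomorphic $k$-points strictly increases the dimension of the automorphism group. Hence $(E,\phi)\cong\kappa(b)$.
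\end{proof}

\end{document}
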